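\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

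\title{The $\ZZ_2$ Bulk-Edge Correspondence\\via an Identity Modulo Compact Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bulk-edge correspondence of Fonseca, Shapiro, Sheta, Wang and Yamakawa for spectrally gapped two-dimensional insulators with fermionic time-reversal symmetry. Multiplying the edge Fredholm operator on both sides by one explicit unitary yields the adjoint of the bulk Fredholm operator, up to a compact error. The equality of the two $\ZZ_2$ invariants follows at once.
\end{abstract}

\section{Introduction}

A two-dimensional insulator with a time-reversal symmetry squaring to $-1$ has no Hall conductance, yet it can be topologically non-trivial, as detected by the $\ZZ_2$ invariant of Kane, Mele and Fu \cite{KM,FK}. For disordered samples this invariant is expressed through Fredholm operators. The flux insertion operator of the integer quantum Hall effect \cite{BES,ASS} has index zero in the presence of the symmetry, but the parity of the dimension of its kernel is stable \cite{AS}, and this parity is the bulk invariant of Schulz-Baldes \cite{SB} and of Katsura and Koma \cite{KK}.

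The bulk-edge correspondence says that the same number can be read off from the states at the boundary of the sample. For the Hall effect it goes back to \cite{Hat,KRS,EG}. In the time-reversal invariant case it was proved by Graf and Porta \cite{GP} for systems periodic along the edge, and K-theoretic versions allowing disorder appear in \cite{Kub,BKR,AMZ}. Our subject is the formulation of Fonseca, Shapiro, Sheta, Wang and Yamakawa \cite[Theorem 2.11]{FSSWY}, which compares two concrete Fredholm operators, $F$ in the bulk and $\hat F$ at the edge, for arbitrary spectrally gapped disorder and general boundary conditions.

The proof in \cite{FSSWY} has two stages. The index of $F$ is first identified with an intermediate index due to Kitaev \cite{Kit}, using trace formulas and a doubled model. Three homotopies, controlled by the Combes-Thomas estimate and the Helffer-Sj\"ostrand formula, then lead to $\hat F$. Bols, Schenker and Shapiro \cite{BSS} replaced the first stage by a direct homotopy, in which the flux is squeezed into cones, and extended the theorem to mobility gaps. These two papers are the closest to the present one. More recently, Drouot, Shapiro and Zhu \cite{DSZ} treated curved interfaces, taking a Kitaev-type index as the definition of the bulk invariant, and Martinian and Stoiber \cite{MS} treated curved boundaries in the complex symmetry classes by KK-theory.

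Here both stages are replaced by one formula. We write down a unitary $V$, compatible with time reversal, such that
\begin{equation}\label{eq:intro}
V(\hat F\oplus 1)V=F^*+\text{compact}\,.
\end{equation}
Multiplication by unitaries does not change the dimension of a kernel, and the compact error does not change its parity, so this proves the theorem. We check \eqref{eq:intro} one direction at infinity at a time. There are four cases (up, down, left and right), and each takes a line. No intermediate index, trace formula, resolvent estimate or K-theory is needed.

The formula for $V$ has a simple motivation. Far away in the direction $\theta$, the operator $F^*$ looks like $\exp(-\ii\theta P)$, with $P$ the Fermi projection. As $\theta$ goes once around the circle, the exponent fails to close up by $2\pi P$. The flattened edge Hamiltonian passes from $0$ below the edge to $P$ above it, so $2\pi$ times this operator fills the jump, and the price of filling it is exactly $\hat F$.

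The tools are old. Operators that essentially commute with the flux unitary were studied as a model of locality by Chung and Shapiro \cite{CS}. Checking a statement over each point of a central subalgebra is the local principle of Allan and Douglas \cite{All,Dou}; see \cite{RRS} for its use with lattice operators. In K-theoretic terms, \eqref{eq:intro} may be viewed as an explicit instance of the compatibility of index pairings with boundary maps \cite[Chapter 8]{HR}. What we have not found in the literature is the identity \eqref{eq:intro} itself. We work with a spectral gap and a straight edge, as in \cite{FSSWY}, and make no claim about the extensions in \cite{BSS,DSZ}.

Section \ref{sec:setting} defines the invariants, states the theorem and records some consequences. The proof is in Section \ref{sec:proof}. The appendix proves two standard lemmas, so that only textbook operator theory is quoted.

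\section{Setting and main result}\label{sec:setting}

Fix $N\geq1$. The bulk and edge Hilbert spaces are $\HH:=\ell^2(\ZZ^2)\otimes\CC^N$ and $\hat\HH:=\ell^2(\ZZ\times\NN)\otimes\CC^N$, and $\iota:\hat\HH\to\HH$ is extension by zero, so that $\HH=\hat\HH\oplus\hat\HH^\perp$. Let $X_1,X_2$ be the position operators. We use the projections
\[
\Lambda_1:=\Lambda(X_1)\,,\qquad \Lambda_2:=\iota\iota^*\,,
\]
where $\Lambda:\ZZ\to\{0,1\}$ differs from the Heaviside function at finitely many points at most. The restriction of $\Lambda_1$ to $\hat\HH$ has the same name. We write $Q^\perp:=1-Q$ for a projection $Q$, and $\Re A:=\frac12(A+A^*)$, $\Im A:=\frac1{2\ii}(A-A^*)$. Inner products are linear in the second argument.

\paragraph{Spatial constraints.}
For a bounded operator $A$ on $\HH$ and $x,y\in\ZZ^2$, let $A_{x,y}$ be its $N\times N$ block in the position basis.

\begin{defn}
The operator $A$ is \emph{local} if $\sum_{d\in\ZZ^2}\sup_x\|A_{x,x+d}\|<\infty$. It \emph{vanishes as $x_j\to+\infty$} if, for each fixed $d$, the block $A_{x,x+d}$ tends to zero as $x_j\to+\infty$, uniformly in the other coordinate of $x$. Vanishing as $x_j\to-\infty$ is defined likewise.
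\end{defn}

For example, $\Lambda_j$ and $\Lambda_j^\perp$ are local. The first vanishes as $x_j\to-\infty$ and the second as $x_j\to+\infty$.

\paragraph{Insulators.}
An \emph{insulator} is a local self-adjoint operator $H$ on $\HH$ with $0\notin\sigma(H)$. Its Fermi projection is $P:=\chi_{(-\infty,0)}(H)$. We fix any continuous function $g:\RR\to\RR$ equal to $1$ on the negative part of $\sigma(H)$ and to $0$ on the positive part, so that $P=g(H)$.

Time reversal is an anti-unitary $\Theta$ on $\HH$ with $\Theta^2=-1$ that commutes with $X_1$ and $X_2$. It therefore acts site by site and restricts to $\hat\HH$. A Hamiltonian is \emph{time-reversal invariant} if it commutes with $\Theta$.

\begin{defn}
A bounded operator $A$ is \emph{$\Theta$-odd} if $A=\Theta A^*\Theta^{-1}$, that is, $A=-\Theta A^*\Theta$. If $A$ is also Fredholm, we set $\ind_2A:=\dim\ker A \bmod 2$.
\end{defn}

\paragraph{The bulk topological invariant.}
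Let $u(x):=(x_1+\ii x_2)/|x|$ for $x\neq0$, and let $u(0)$ be any phase. Multiplication by $u$ is the flux insertion unitary $U=\exp(\ii\arg(X_1+\ii X_2))$. For a time-reversal invariant insulator, the bulk invariant is
\begin{equation}\label{eq:bulk}
\calN:=\ind_2F\,,\qquad F:=PUP+P^\perp\,.
\end{equation}

\paragraph{The edge topological invariant.}
\begin{defn}\label{def:compatible}
A bounded self-adjoint operator $\hat H$ on $\hat\HH$ is an \emph{edge Hamiltonian compatible with $H$} if $\iota\hat H\iota^*$ is local and $H-\iota\hat H\iota^*$ vanishes as $x_2\to+\infty$.
\end{defn}

If such an $\hat H$ is time-reversal invariant, its edge invariant is
\begin{equation}\label{eq:edge}
\hat\calN:=\ind_2\hat F\,,\qquad \hat F:=\Lambda_1\exp(-2\pi\ii g(\hat H))\Lambda_1+\Lambda_1^\perp\quad\text{on }\hat\HH\,.
\end{equation}

\paragraph{Main result.}
\begin{thm}\label{thm:main}
Let $H$ be a time-reversal invariant insulator and $\hat H$ a time-reversal invariant edge Hamiltonian compatible with it. Then $F$ and $\hat F$ are $\Theta$-odd Fredholm operators, and
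\[
\calN=\hat\calN\,.
\]
\end{thm}

\begin{rem}
The invariants \eqref{eq:bulk} and \eqref{eq:edge} are those of \cite{FSSWY}. There $g$ is smooth, the blocks of $H$ decay exponentially in $|x-y|$, and those of $\iota^*H\iota-\hat H$ decay exponentially in both $|x-y|$ and $x_2$. These assumptions imply ours, so Theorem \ref{thm:main} contains \cite[Theorem 2.11]{FSSWY}.
\end{rem}

\subsection{Discussion of consequences}

\paragraph{Boundary conditions.}
Since $\calN$ involves only $H$, the edge invariant does not depend on $g$, on $\Lambda$ or on the boundary condition. The effect of the boundary condition may decay arbitrarily slowly into the bulk.

\paragraph{The integer quantum Hall effect.}
The identity \eqref{eq:intro} is proved without using time reversal. For any insulator and any compatible edge Hamiltonian it gives $\ind\hat F=\ind F^*=-\ind F$, where $\ind A:=\dim\ker A-\dim\ker A^*$. The sign is a matter of orientation, and replacing $U$ by $U^*$ gives the sign stated in \cite{FSSWY}.

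\paragraph{Kitaev's index.}
The proof uses only that $G=\iota g(\hat H)\iota^*$ is self-adjoint, commutes with $\Theta$, commutes with $U$ modulo compact operators, and satisfies \eqref{eq:G} below. The operators $P\Lambda_2P$ and $\Lambda_2P\Lambda_2$ share these properties. Thus the same argument identifies $\calN$ with the Kitaev-type indices used in \cite{FSSWY,BSS,DSZ}.

\section{Correspondence proof}\label{sec:proof}

We first move the edge objects to $\HH$. Set
\begin{equation}\label{eq:extend}
G:=g(\hat H)\oplus0=\Lambda_2\,g(\iota\hat H\iota^*)\,,\qquad
\tilde F:=\Lambda_1\ee^{-2\pi\ii G}\Lambda_1+\Lambda_1^\perp=\hat F\oplus1\,.
\end{equation}
Let $\calK$ denote the compact operators on $\HH$, and let
\[
\calL:=\{A\in\mathcal B(\HH):[U,A]\in\calK\}\,.
\]
Since $U$ is unitary, $\calL$ is a unital C*-algebra. It contains $\calK$ and $U$, and it contains all local operators by Lemma \ref{lem:local}(a). By the continuous functional calculus it also contains $P$, $G$, $F$ and $\tilde F$.

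We use two textbook facts \cite[Section 5.1]{Mur}. First, every non-zero element of a C*-algebra has non-zero image in some irreducible $*$-representation. Second (Schur's lemma), a bounded operator commuting with the range of an irreducible $*$-representation is a scalar.

Call an irreducible $*$-representation of $\calL/\calK$, regarded as a map $\rho$ on $\calL$, a \emph{representation at infinity}. Being a unital $*$-homomorphism, $\rho$ commutes with the continuous functional calculus. The first fact says that
\begin{equation}\label{eq:principle}
A\in\calL\text{ is compact if }\rho(A)=0\text{ for every representation at infinity }\rho\,.
\end{equation}
As $U$ is central in $\calL/\calK$, the second fact says that $\rho(U)$ is a scalar $\ee^{\ii\theta}$. We call $\theta\in[-\pi,\pi)$ the \emph{direction} of $\rho$. The following lemma justifies the name.

\begin{lem}\label{lem:directions}
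Let $\rho$ be a representation at infinity with direction $\theta$. Then
\begin{equation}\label{eq:G}
\rho(G)=\begin{cases}\rho(P)&\text{if }0<\theta<\pi\,,\\ 0&\text{if }-\pi<\theta<0\,,\end{cases}
\qquad\qquad
\rho(\Lambda_1)=\begin{cases}1&\text{if }\theta=0\,,\\ 0&\text{if }\theta=-\pi\,.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Put $U_1:=\Re U$ and $U_2:=\Im U$, so that $\rho(U_1)=\cos\theta$ and $\rho(U_2)=\sin\theta$. If $A$ is local and vanishes as $x_j\to\pm\infty$, then $\max(\pm U_j,0)A$ is compact by Lemma \ref{lem:local}(b). Hence $\rho(A)=0$ whenever $\pm\rho(U_j)>0$.

For $0<\theta<\pi$, apply this to $\Lambda_2^\perp$ and to $H-\iota\hat H\iota^*$. We get $\rho(\Lambda_2)=1$ and $\rho(\iota\hat H\iota^*)=\rho(H)$, so $\rho(G)=g(\rho(H))=\rho(P)$ by \eqref{eq:extend}. For $-\pi<\theta<0$, apply it to $\Lambda_2$, which gives $\rho(G)=0$. For $\theta=0$ apply it to $\Lambda_1^\perp$, and for $\theta=-\pi$ to $\Lambda_1$.
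\end{proof}

We can now define the unitary in \eqref{eq:intro}. Let $\Phi:=\arccos(\Re U)$, which is multiplication by the unsigned angle between $x$ and the positive $x_1$-axis, and set
\begin{equation}\label{eq:V}
S:=\Re\bigl(\Phi P+2(\pi-\Phi)G\bigr)\,,\qquad V:=\ee^{\ii S/2}\,.
\end{equation}
Both operators belong to $\calL$.

\begin{prop}\label{prop:identity}
The operator $F$ is Fredholm, and $V\tilde FV-F^*$ is compact.
\end{prop}

\begin{proof}
Let $\rho$ be a representation at infinity with direction $\theta$, and write $p:=\rho(P)$ and $q:=\rho(G)$. Since $p$ is a projection and $\rho(\Phi)$ is the scalar $|\theta|$,
\[
\rho(F)=\ee^{\ii\theta}p+p^\perp=\ee^{\ii\theta p}\,,\qquad \rho(S)=|\theta|\,p+2(\pi-|\theta|)\,q\,.
\]
In particular $\rho(F)$ is unitary. By \eqref{eq:principle}, $F^*F-1$ and $FF^*-1$ are compact, so $F$ is Fredholm by Atkinson's theorem.

Note that $\rho(\tilde F)=1$ whenever $q$ is a projection, because then $\ee^{-2\pi\ii q}=1$. Lemma \ref{lem:directions} therefore gives the following table.
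\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{direction}&\text{by \eqref{eq:G}}&\rho(\tilde F)&\rho(S)&\rho(V\tilde FV)\\\hline
0<\theta<\pi&q=p&1&(2\pi-\theta)p&\ee^{\ii(2\pi-\theta)p}\\
-\pi<\theta<0&q=0&1&-\theta p&\ee^{-\ii\theta p}\\
\theta=-\pi&\rho(\Lambda_1)=0&1&\pi p&\ee^{\ii\pi p}\\
\theta=0&\rho(\Lambda_1)=1&\ee^{-2\pi\ii q}&2\pi q&\ee^{\ii\pi q}\,\ee^{-2\pi\ii q}\,\ee^{\ii\pi q}=1
\end{array}
\]
In every row the last entry equals $\ee^{-\ii\theta p}=\rho(F^*)$. By \eqref{eq:principle}, $V\tilde FV-F^*$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:identity}, $V\tilde FV$ is Fredholm, and hence so are $\tilde F$ and $\hat F$.

The map $A\mapsto\Theta A^*\Theta^{-1}$ is linear and isometric, reverses products and commutes with taking adjoints. It fixes $U$, because $\Theta U\Theta^{-1}=U^*$. It fixes $P$, $G$, $\Lambda_1$, $\Phi$ and $S$, because these are self-adjoint and commute with $\Theta$. It therefore fixes the exponentials $\ee^{-2\pi\ii G}$ and $V$, and then also $F$, $F^*$, $\tilde F$ and $V\tilde FV$. So all these operators are $\Theta$-odd, as is the restriction $\hat F$ of $\tilde F$.

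Thus $V\tilde FV$ and $F^*$ are $\Theta$-odd Fredholm operators with compact difference, and by Lemma \ref{lem:stable} their kernels have dimensions of equal parity. Since $V$ is unitary and $\ker F=\Theta\ker F^*$,
\[
\dim\ker\hat F=\dim\ker V\tilde FV\equiv\dim\ker F^*=\dim\ker F\pmod 2\,.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Locality properties}

\begin{lem}\label{lem:local}
Let $A$ be local, and put $U_1:=\Re U$ and $U_2:=\Im U$.
\begin{enumerate}
\item[(a)] The commutator $[U,A]$ is compact.
\item[(b)] If $A$ vanishes as $x_j\to\pm\infty$, then $\max(\pm U_j,0)A$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
A local operator $B$ is the norm-convergent sum of its diagonals, the $d$-th of which is a shift composed with multiplication by $x\mapsto B_{x,x+d}$. So $B$ is compact provided that, for each $d$, $B_{x,x+d}\to0$ as $|x|\to\infty$. The operators in (a) and (b) are local, and we check this condition for each.

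In (a) the block is $(u(x)-u(x+d))A_{x,x+d}$. The first factor tends to zero and the second is bounded.

In (b) the block is $|x|^{-1}\max(\pm x_j,0)\,A_{x,x+d}$ for $x\neq0$. Given $\varepsilon>0$, choose $R>0$ such that $\|A_{x,x+d}\|\leq\varepsilon$ whenever $\pm x_j>R$. The block then has norm at most $\varepsilon$ where $\pm x_j>R$, and at most $R\|A\|/|x|$ elsewhere.
\end{proof}

\subsection{$\Theta$-odd Fredholm theory}

The following lemma is due to Atiyah and Singer \cite{AS}; see also \cite{SB}. Our proof is the finite-dimensional reduction used in the appendix of \cite{FSSWY}, phrased in terms of bilinear forms.

\begin{lem}\label{lem:stable}
The function $\ind_2$ is locally constant in norm on the $\Theta$-odd Fredholm operators. In particular, it takes the same value on two such operators whose difference is compact.
\end{lem}

\begin{proof}
Let $A$ be $\Theta$-odd and Fredholm, and put $M:=(\ker A)^\perp$. Since $\ker A^*=\Theta\ker A$, the operator $A$ maps $M$ bijectively onto $\im A=\Theta M$. Let $Q$ be the orthogonal projection onto $\Theta M$. If $B$ is $\Theta$-odd and close enough to $A$, then $QB$ also maps $M$ bijectively onto $\Theta M$. Hence $L:=\ker QB$ is an algebraic complement of $M$ in $\HH$, and $\dim L=\dim\ker A$.

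The bilinear form $\omega(\varphi,\psi):=\langle\Theta\varphi,B\psi\rangle$ is antisymmetric:
\[
\omega(\varphi,\psi)=\langle\Theta\varphi,\Theta B^*\Theta^{-1}\psi\rangle=\langle B^*\Theta^{-1}\psi,\varphi\rangle=-\langle\Theta\psi,B\varphi\rangle=-\omega(\psi,\varphi)\,.
\]
By definition, $L=\{\psi:\omega(M,\psi)=0\}$. As $\HH=M+L$, it follows that
\[
\ker B=\{\psi:\omega(\HH,\psi)=0\}=\{\psi\in L:\omega(L,\psi)=0\}\,.
\]
So $\dim\ker A-\dim\ker B$ is the rank of an antisymmetric form on the finite-dimensional space $L$, which is even.

For the last claim, if $A$ and $A'$ are $\Theta$-odd Fredholm operators with compact difference, then the segment between them consists of $\Theta$-odd Fredholm operators.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{KM} Kane, C. L., Mele, E. J.: $Z_2$ topological order and the quantum spin Hall effect. Phys. Rev. Lett. \textbf{95}, 146802 (2005)

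\bibitem{FK} Fu, L., Kane, C. L.: Topological insulators with inversion symmetry. Phys. Rev. B \textbf{76}, 045302 (2007)

\bibitem{BES} Bellissard, J., van Elst, A., Schulz-Baldes, H.: The noncommutative geometry of the quantum Hall effect. J. Math. Phys. \textbf{35}, 5373--5451 (1994)

\bibitem{ASS} Avron, J. E., Seiler, R., Simon, B.: Charge deficiency, charge transport and comparison of dimensions. Commun. Math. Phys. \textbf{159}, 399--422 (1994)

\bibitem{AS} Atiyah, M. F., Singer, I. M.: Index theory for skew-adjoint Fredholm operators. Publ. Math. IH\'ES \textbf{37}, 5--26 (1969)

\bibitem{SB} Schulz-Baldes, H.: $\ZZ_2$-indices and factorization properties of odd symmetric Fredholm operators. Doc. Math. \textbf{20}, 1481--1500 (2015)

\bibitem{KK} Katsura, H., Koma, T.: The $\ZZ_2$ index of disordered topological insulators with time reversal symmetry. J. Math. Phys. \textbf{57}, 021903 (2016)

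\bibitem{Hat} Hatsugai, Y.: Chern number and edge states in the integer quantum Hall effect. Phys. Rev. Lett. \textbf{71}, 3697--3700 (1993)

\bibitem{KRS} Kellendonk, J., Richter, T., Schulz-Baldes, H.: Edge current channels and Chern numbers in the integer quantum Hall effect. Rev. Math. Phys. \textbf{14}, 87--119 (2002)

\bibitem{EG} Elbau, P., Graf, G. M.: Equality of bulk and edge Hall conductance revisited. Commun. Math. Phys. \textbf{229}, 415--432 (2002)

\bibitem{GP} Graf, G. M., Porta, M.: Bulk-edge correspondence for two-dimensional topological insulators. Commun. Math. Phys. \textbf{324}, 851--895 (2013)

\bibitem{Kub} Kubota, Y.: Controlled topological phases and bulk-edge correspondence. Commun. Math. Phys. \textbf{349}, 493--525 (2017)

\bibitem{BKR} Bourne, C., Kellendonk, J., Rennie, A.: The K-theoretic bulk-edge correspondence for topological insulators. Ann. Henri Poincar\'e \textbf{18}, 1833--1866 (2017)

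\bibitem{AMZ} Alldridge, A., Max, C., Zirnbauer, M. R.: Bulk-boundary correspondence for disordered free-fermion topological phases. Commun. Math. Phys. \textbf{377}, 1761--1821 (2020)

\bibitem{FSSWY} Fonseca, E., Shapiro, J., Sheta, A., Wang, A., Yamakawa, K.: Two-dimensional time-reversal-invariant topological insulators via Fredholm theory. Math. Phys. Anal. Geom. \textbf{23} (2020); arXiv:1908.00910

\bibitem{Kit} Kitaev, A.: Anyons in an exactly solved model and beyond. Ann. Phys. \textbf{321}, 2--111 (2006)

\bibitem{BSS} Bols, A., Schenker, J., Shapiro, J.: Fredholm homotopies for strongly-disordered 2D insulators. Commun. Math. Phys. \textbf{397} (2023); arXiv:2110.07068

\bibitem{DSZ} Drouot, A., Shapiro, J., Zhu, X.: Geometric bulk-edge correspondence for $\ZZ_2$-topological insulators. arXiv:2606.27318 (2026)

\bibitem{MS} Martinian, A., Stoiber, T.: Kubo formulas and bulk-edge correspondence for curved boundaries. arXiv:2608.29524 (2026)

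\bibitem{CS} Chung, J.-H., Shapiro, J.: Essentially commuting with a unitary. arXiv:2501.03934 (2025)

\bibitem{All} Allan, G. R.: Ideals of vector-valued functions. Proc. London Math. Soc. \textbf{18}, 193--216 (1968)

\bibitem{Dou} Douglas, R. G.: Banach Algebra Techniques in Operator Theory. Academic Press (1972)

\bibitem{RRS} Rabinovich, V., Roch, S., Silbermann, B.: Limit Operators and Their Applications in Operator Theory. Birkh\"auser (2004)

\bibitem{HR} Higson, N., Roe, J.: Analytic K-Homology. Oxford University Press (2000)

\bibitem{Mur} Murphy, G. J.: C*-Algebras and Operator Theory. Academic Press (1990)

\end{thebibliography}
\end{document}
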